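\documentclass[a4paper,12pt,oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\mE}{\mathbb{E}}
\newcommand{\mP}{\mathbb{P}}
\newcommand{\mR}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Avoiding an interval: a short proof]{Conditioning a L\'evy process with finite variance to avoid an interval: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
D\"oring, Watson and Weissmann showed that a centred L\'evy process with finite variance, if it is not compound Poisson, can be conditioned to avoid an interval, and that the result is the $h$-transform by a series of overshoot expectations. We give a short proof under the same assumptions. Convergence of the series, which was the hard part, is obtained without estimating any overshoot: the points that a path leaves for good are separated from each other, so Doob's inequality bounds their number. The theorem then follows by monotone convergence. We also recover the long-time behaviour of the conditioned process.
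\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

If a Markov process hits a set at an almost surely finite time $T$, then conditioning it on $T=\infty$ requires an approximation. For an event $\Lambda$ observed by time $t$, the two usual candidates are
\begin{equation}\label{eq:det}
\lim_{s\to\infty}\mP^x(\Lambda\mid t+s<T)
\end{equation}
and, with an independent exponential time $e_q$ of rate $q$,
\begin{equation}\label{eq:exp}
\lim_{q\searrow0}\mP^x(\Lambda,\,t<e_q\mid e_q<T).
\end{equation}

For L\'evy processes, \eqref{eq:exp} was identified as a Doob $h$-transform by Chaumont and Doney \cite{CD} when the set is a half-line, and by Pant\'i \cite{Pan} when it is a point. The study of hitting times of bounded sets goes back to Kesten and Spitzer \cite{KS} and to the potential theory of Port and Stone \cite{PS}. Vysotsky \cite{Vys} treated centred random walks with finite variance avoiding a bounded set, and D\"oring, Kyprianou and Weissmann \cite{DKW} treated stable processes avoiding an interval. Our subject is the theorem of D\"oring, Watson and Weissmann \cite{DWW} on centred L\'evy processes with finite variance avoiding an interval, in which $h$ is an explicit series over the successive jumps across the interval. More recently, Iba \cite{Iba} handled bounded $F_\sigma$-sets using the renormalised zero resolvent of Takeda and Yano \cite{TY}. That approach requires $1/(q+\Psi)$ to be integrable, where $\Psi$ is the characteristic exponent. This fails for all processes of bounded variation, so the theorem of \cite{DWW} does not follow from it.

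The aim of this article is to prove that theorem in a simpler way. Most of the work in \cite{DWW} goes into showing that the series converges. As in \cite{Vys}, this is done term by term. The probability of jumping across the interval is bounded away from one, using stationary overshoots and a case distinction on regularity. Then a Lyapunov inequality is proved for the size of the overshoot, and the two estimates are iterated together.

We need none of these steps. The series is the increasing limit of survival probabilities divided by a quantity of order $\sqrt q$ (Lemma \ref{lem:mon}), so it suffices to know that $\mP^x(T>t)=O(t^{-1/2})$. We prove this bound first, by counting (Lemma \ref{lem:count}). Observe the path at $n$ equally spaced times. At each of them, with probability at least a constant times the survival probability, it leaves a neighbourhood of its current position for good. The positions left in this way are separated from each other, and they all lie in a range of order $\sqrt n$.

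Counting last visits is a classical device for lattice walks; see Dvoretzky and Erd\H{o}s \cite{DE} and Spitzer \cite[Section 4]{Spi}. Aurzada, Guillotin-Plantard and P\`ene \cite{AGP} use the expected range and the expected maximum in a similar way for persistence problems. Our contribution is to adapt the device to an interval and an arbitrary starting point, and to use it in place of the overshoot estimates. The decomposition along crossings is that of \cite{Vys,DWW}, and deducing harmonicity from an exponential time follows \cite{CD,DWW}. No result of \cite{DWW} or \cite{Vys} is used. The textbook facts that we do use are listed next.

\smallskip
\noindent\textbf{L\'evy processes:} Under $\mP^x$, the canonical process $\xi$ is a real L\'evy process started at $x$, with L\'evy measure $\Pi$ and right-continuous natural filtration $(\cF_t)_{t\ge0}$. Its paths are right-continuous with left limits. We write $\mP=\mP^0$ and $\overline\xi_t=\sup_{s\le t}\xi_s$, and a hat marks objects belonging to the dual process $-\xi$. Let $T_B=\inf\{t\ge0:\xi_t\in B\}$, fix $a<b$ and put $T=T_{[a,b]}$. Throughout we assume
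\[
(A)\qquad \mE[\xi_1]=0,\quad \sigma^2:=\mE[\xi_1^2]<\infty,\quad \xi\text{ is not compound Poisson},
\]
where the zero process counts as compound Poisson. Such a process oscillates and leaves its starting point immediately, and Doob's inequality gives
\begin{equation}\label{eq:doob}
\mE\Big[\sup_{s\le t}\xi_s^2\Big]\le4\sigma^2t .
\end{equation}
Two further conditions appear in side results:
\[
(B)\quad \Pi(b-a,\infty)>0,\qquad\qquad(\hat B)\quad\Pi(-\infty,a-b)>0 .
\]

\smallskip
\noindent\textbf{Killed L\'evy processes and $h$-transforms:} We call a measurable function $g:\mR\setminus[a,b]\to[0,\infty)$ harmonic if $\mE^x[\1_{\{t<T\}}g(\xi_t)]=g(x)$ for all $x\notin[a,b]$ and $t\ge0$, and we set $g=0$ on $[a,b]$. When $g(x)>0$, the formula
\begin{equation}\label{eq:htr}
\mP^x_g(\Lambda)=\frac1{g(x)}\,\mE^x\big[\1_\Lambda\1_{\{t<T\}}g(\xi_t)\big],\qquad\Lambda\in\cF_t,
\end{equation}
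defines the law of a conservative process which never enters $[a,b]$. For every stopping time $R$ it satisfies
\begin{equation}\label{eq:stop}
\mP^x_g(R<\infty)=\frac1{g(x)}\,\mE^x\big[\1_{\{R<T\}}g(\xi_R)\big];
\end{equation}
see \cite[Chapter 11]{CW}. We need \eqref{eq:stop} only for the long-time behaviour.

\smallskip
\noindent\textbf{Ladder height processes and potential functions:} Let $L^{-1}$ be the inverse local time at the maximum, in any normalisation, and let $H_t=\overline\xi_{L^{-1}_t}$. The pair $(L^{-1},H)$ is a bivariate subordinator, with Laplace exponent
\[
\kappa(q,\lambda)=d_0q+d_1\lambda+\int(1-e^{-qs-\lambda y})\,N(\dd s,\dd y).
\]
Put $\kappa(q)=\kappa(q,0)$ and
\[
U^q_+(y)=\mE\Big[\int_0^\infty e^{-qL^{-1}_t}\1_{\{H_t\le y\}}\,\dd t\Big],\qquad U_+=U_+^0 .
\]
The dual objects are $\hat\kappa$, $U^q_-$ and $U_-$. For $y>0$ we have $U_\pm(y)>0$, and $U^q_\pm(y)$ increases to $U_\pm(y)$ as $q\searrow0$. The Wiener--Hopf factorisation (\cite[Section VI.2]{Ber}, \cite[Theorem 6.15]{Kyp}) gives, for some constant $c_0>0$,
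\begin{equation}\label{eq:wh}
\mE\big[e^{-\lambda\overline\xi_{e_q}}\big]=\frac{\kappa(q)}{\kappa(q,\lambda)},\qquad
\kappa(q)\hat\kappa(q)=c_0\,q,\qquad q>0,\ \lambda\ge0 .
\end{equation}
Laplace inversion of the first identity for the dual process, together with the continuity of $U_-$ on $(0,\infty)$, gives the half-line formula (\cite[Section 13.2.1]{Kyp})
\begin{equation}\label{eq:half}
\mP^y(e_q<T_{(-\infty,0]})=\hat\kappa(q)\,U^q_-(y),\qquad y>0,\ q>0 .
\end{equation}

\section{Main results}

The results in this section are those of \cite[Section 2]{DWW}, and the main one is Theorem \ref{thm:main}. Let $\tau_0=0$ and
\[
\tau_{k+1}=\begin{cases}
\inf\{t\ge\tau_k:\xi_t\le b\}&\text{if }\tau_k<\infty\text{ and }\xi_{\tau_k}>b,\\
\inf\{t\ge\tau_k:\xi_t\ge a\}&\text{if }\tau_k<\infty\text{ and }\xi_{\tau_k}<a,\\
\tau_k&\text{otherwise.}
\end{cases}
\]
These times are $\mP^x$-almost surely finite because $\xi$ oscillates. Let $\nu^x_k$ be the law of $\xi_{\tau_k}$ under $\mP^x$, restricted to $\mR\setminus[a,b]$. It is the $k$-fold iterate of the overshoot kernel $\nu_1$ and describes the position after the $k$-th jump across the interval. For $x\notin[a,b]$ set
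\begin{align*}
h_+(x)&=\sum_{k=0}^\infty\int_{(b,\infty)}U_-(y-b)\,\nu^x_k(\dd y),\\
h_-(x)&=\sum_{k=0}^\infty\int_{(-\infty,a)}U_+(a-y)\,\nu^x_k(\dd y).
\end{align*}

\begin{theorem}\label{thm:harm}
Under $(A)$, the functions $h_+$ and $h_-$ are bounded on bounded sets and harmonic. Moreover, $h_+>0$ on $(b,\infty)$ and $h_->0$ on $(-\infty,a)$. Under $(B)$ we also have $h_+>0$ on $(-\infty,a)$, and under $(\hat B)$ we also have $h_->0$ on $(b,\infty)$.
\end{theorem}

\begin{corollary}\label{cor:pos}
Under $(A)$, the function $\alpha h_++\beta h_-$ is harmonic and strictly positive on $\mR\setminus[a,b]$ for all $\alpha,\beta>0$.
\end{corollary}

\begin{remark}
The measures $\nu^x_k$ live alternately on the two sides of the interval. Hence only even $k$ contribute to $h_+(x)$ if $x>b$, only odd $k$ contribute if $x<a$, and the reverse holds for $h_-$. Deleting the zero terms gives the series as they are written in \cite{DWW}.
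\end{remark}

Write $\mP^x_\pm$ for the transforms \eqref{eq:htr} by $h_\pm$. They arise when the side on which the path ends is prescribed. We state this for $h_+$; under $(B)$ it applies to every $x\notin[a,b]$.

\begin{proposition}\label{prop:plus}
Assume $(A)$ and $h_+(x)>0$. For $t\ge0$ and $\Lambda\in\cF_t$,
\[
\lim_{q\searrow0}\mP^x(\Lambda,\,t<e_q\mid e_q<T,\ \xi_{e_q}>b)=\mP^x_+(\Lambda).
\]
\end{proposition}

When no side is prescribed, the relevant function is
\[
h=h_++Ch_-,\qquad C=\lim_{q\searrow0}\frac{\kappa(q)}{\hat\kappa(q)}.
\]
The limit exists in $(0,\infty)$ by Lemma \ref{lem:std} below. Write $\mP^x_\updownarrow$ for the transform \eqref{eq:htr} by $h$.

\begin{theorem}\label{thm:main}
Assume $(A)$. For all $x\notin[a,b]$, $t\ge0$ and $\Lambda\in\cF_t$,
\[
\lim_{q\searrow0}\mP^x(\Lambda,\,t<e_q\mid e_q<T)=\mP^x_\updownarrow(\Lambda).
\]
\end{theorem}

The last two statements describe where the conditioned paths go.

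\begin{proposition}\label{prop:drift}
Assume $(A)$ and $h_+(x)>0$. Then $\xi_t\to+\infty$ almost surely under $\mP^x_+$.
\end{proposition}

\begin{theorem}\label{thm:drift}
Assume $(A)$ and let $x\notin[a,b]$. Under $\mP^x_\updownarrow$, the expected time spent in any bounded set is finite, and
\[
\mP^x_\updownarrow(\xi_t\to+\infty)=\frac{h_+(x)}{h(x)},\qquad
\mP^x_\updownarrow(\xi_t\to-\infty)=\frac{Ch_-(x)}{h(x)}.
\]
\end{theorem}

\section{Proofs}

Each statement about $h_+$ has a dual about $h_-$, obtained by reflecting both the process and the interval. We begin with two well-known consequences of $(A)$, which we prove for completeness.

\begin{lemma}\label{lem:std}
\textup{(i)} For every non-empty open interval $I$ there is an $s>0$ with $\mP(\xi_s\in I)>0$.

\textup{(ii)} The limit $C$ exists in $(0,\infty)$, and $\hat\kappa(q)\sim\sqrt{c_0q/C}$ as $q\searrow0$.
\end{lemma}

\begin{proof}
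(i) Let $\Sigma$ be the closure of the union of the supports of $\xi_s$, $s>0$, under $\mP$. It is closed under addition and contains points of both signs. The path is right-continuous, stays in $\Sigma$ and leaves $0$ immediately, so $\Sigma$ contains non-zero points arbitrarily close to $0$. Their multiples are dense in a half-line. Adding multiples of a point of the opposite sign gives $\Sigma=\mR$.

(ii) Differentiating \eqref{eq:wh} at $\lambda=0$ shows that
\[
m(q):=\kappa(q)\,\mE[\overline\xi_{e_q}]=d_1+\int ye^{-qs}\,N(\dd s,\dd y).
\]
So $m(q)$ and its dual $\hat m(q)$ are positive and increase as $q\searrow0$. By \eqref{eq:wh} and \eqref{eq:doob} their product is at most $4c_0\sigma^2$, so both have finite positive limits. By time reversal, $\overline\xi_t-\xi_t$ has the law of $\sup_{s\le t}(-\xi_s)$, whence $\mE[\overline\xi_{e_q}]=\hat\mE[\overline\xi_{e_q}]$. Therefore $\kappa/\hat\kappa=m/\hat m$ converges in $(0,\infty)$. The last claim follows from $\kappa(q)\hat\kappa(q)=c_0q$.
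\end{proof}

\subsection{Finiteness of the harmonic function}
The following count is the key step.

\begin{lemma}\label{lem:count}
For every bounded set $K$ there is a constant $c_K<\infty$ such that
\[
\mP^x(T>t)\le\frac{c_K}{\sqrt t},\qquad x\in K,\ t>0 .
\]
\end{lemma}

\begin{proof}
After a translation, $[a,b]=[-2\eps,2\eps]$. By a finite covering, we may assume that $K$ is an open interval of length $\eps$. Choose $s>0$ with $\delta:=\mP(\xi_s\in K)>0$, and consider the random walk $S_k=\xi_{ks}$ under $\mP$. Fix $x\in K$ and $n\ge1$. Call $k\in\{0,\dots,n-1\}$ a \emph{last visit} if
\[
|S_j-S_k|>\eps\qquad\text{for all }k<j\le n .
\]

By the triangle inequality, $k$ is a last visit as soon as
\[
S_{k+1}-S_k\in K\qquad\text{and}\qquad|x+S_j-S_{k+1}|>2\eps\ \text{ for all }k<j\le n ,
\]
because the first condition puts $S_{k+1}-S_k$ within $\eps$ of $x$. These two events are independent. The first has probability $\delta$, and the second has probability at least $\mP^x(T>ns)$. So the expected number of last visits is at least $n\delta\,\mP^x(T>ns)$.

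On the other hand, the positions $S_k$ at different last visits are more than $\eps$ apart. So there are at most $1+\frac2\eps\max_{k\le n}|S_k|$ last visits, and \eqref{eq:doob} gives
\[
n\delta\,\mP^x(T>ns)\le1+\frac{4\sigma\sqrt{ns}}{\eps}.
\]
For $t\ge s$, the claim follows by taking $n=\lfloor t/s\rfloor$. For $t<s$ it holds once $c_K\ge\sqrt s$.
\end{proof}

To pass from survival probabilities to the series, put, for $x\notin[a,b]$,
\[
v_q(x)=\frac{\mP^x(e_q<T,\ \xi_{e_q}>b)}{\hat\kappa(q)} .
\]

\begin{lemma}\label{lem:mon}
As $q\searrow0$, $v_q(x)$ increases to $h_+(x)$. The function $h_+$ is bounded on bounded sets.
\end{lemma}

\begin{proof}
The intervals $[\tau_k,\tau_{k+1})$ partition $[0,T)$, since a path with left limits cannot cross $[a,b]$ infinitely often in bounded time. On each of them the path stays on one side of $[a,b]$. The strong Markov property at $\tau_k$, the lack of memory of $e_q$ and \eqref{eq:half} therefore give
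\begin{align*}
v_q(x)&=\frac1{\hat\kappa(q)}\sum_{k=0}^\infty\mP^x(\xi_{\tau_k}>b,\ \tau_k\le e_q<\tau_{k+1})\\
&=\sum_{k=0}^\infty\mE^x\big[\1_{\{\xi_{\tau_k}>b\}}\,e^{-q\tau_k}\,U^q_-(\xi_{\tau_k}-b)\big].
\end{align*}
By monotone convergence, this increases to $h_+(x)\in[0,\infty]$. For $x$ in a bounded set $K$, Lemma \ref{lem:count} gives $\mP^x(e_q<T)\le c_K\mE[e_q^{-1/2}]=c_K\sqrt{\pi q}$. Hence $h_+(x)\le c_K\sqrt{\pi C/c_0}$ by Lemma \ref{lem:std}(ii).
\end{proof}

\subsection{Harmonicity of \texorpdfstring{$h_+$ and $h_-$}{h+ and h-}}
Let $x\notin[a,b]$ and $\Lambda\in\cF_t$. By the Markov property at $t$, Lemma \ref{lem:mon} and monotone convergence, as $q\searrow0$,
\begin{equation}\label{eq:key}
\begin{split}
\frac{\mP^x(\Lambda,\ t<e_q<T,\ \xi_{e_q}>b)}{\hat\kappa(q)}
&=e^{-qt}\,\mE^x\big[\1_\Lambda\1_{\{t<T\}}v_q(\xi_t)\big]\\
&\longrightarrow\mE^x\big[\1_\Lambda\1_{\{t<T\}}h_+(\xi_t)\big].
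\end{split}
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:harm} and Corollary \ref{cor:pos}]
Boundedness on bounded sets is part of Lemma \ref{lem:mon}. When $\Lambda$ is the whole space, the left-hand side of \eqref{eq:key} differs from $v_q(x)$ by at most
\[
\frac{\mP(e_q\le t)}{\hat\kappa(q)}\le\frac{qt}{\hat\kappa(q)}\longrightarrow0 .
\]
Its limit is therefore $h_+(x)$, so $h_+$ is harmonic. For $x>b$, the term $k=0$ gives $h_+(x)\ge U_-(x-b)>0$. With the dual statements, this proves the corollary and all of the theorem except its last sentence. That sentence is not needed for Theorem \ref{thm:main} and is checked in Section \ref{sec:B}.
\end{proof}

\subsection{Conditioning and \texorpdfstring{$h$}{h}-transforms}

\begin{proof}[Proof of Proposition \ref{prop:plus}]
Divide \eqref{eq:key} by $v_q(x)$, which converges to $h_+(x)\in(0,\infty)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
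The dual of \eqref{eq:key} has $\xi_{e_q}<a$, $\kappa$ and $h_-$ in place of $\xi_{e_q}>b$, $\hat\kappa$ and $h_+$. Multiply it by $\kappa(q)/\hat\kappa(q)$ and add \eqref{eq:key} to obtain
\[
\frac{\mP^x(\Lambda,\ t<e_q<T)}{\hat\kappa(q)}\longrightarrow\mE^x\big[\1_\Lambda\1_{\{t<T\}}h(\xi_t)\big].
\]
In particular, taking $t=0$ and $\Lambda$ the whole space,
\begin{equation}\label{eq:surv}
\frac{\mP^x(e_q<T)}{\hat\kappa(q)}\longrightarrow h(x)\in(0,\infty).
\end{equation}
The quotient of these two limits is $\mP^x_\updownarrow(\Lambda)$.
\end{proof}

This completes the proof of the main theorem. The rest of the section proves the remaining side results.

\subsection{Long-time behaviour}

\begin{proof}[Proof of Proposition \ref{prop:drift}]
Let $u_k$ be the $k$-th term of the series $h_+(x)$. By \eqref{eq:stop} and the strong Markov property, $h_+(x)\,\mP^x_+(\tau_k<\infty)=\sum_{j\ge k}u_j$. Hence
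\[
\mP^x_+(\tau_k<\infty,\ \tau_{k+1}=\infty)=\frac{u_k}{h_+(x)} .
\]
These probabilities sum to one, and they vanish when the parity of $k$ places $\xi_{\tau_k}$ below $a$. So the path eventually stays above $b$.

Now let $K$ be compact and $R_t=\inf\{s\ge t:\xi_s\in K\}$. By \eqref{eq:stop} and Lemmas \ref{lem:count} and \ref{lem:mon},
\[
\mP^x_+(R_t<\infty)\le\frac{\sup_Kh_+}{h_+(x)}\,\mP^x(T>t)\longrightarrow0\qquad\text{as }t\to\infty .
\]
So the path eventually stays outside each compact set, and $\xi_t\to+\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:drift}]
By \eqref{eq:htr},
\[
h(x)\,\mP^x_\updownarrow=h_+(x)\,\mP^x_++Ch_-(x)\,\mP^x_- ,
\]
where a term with coefficient zero is omitted. Proposition \ref{prop:drift} and its dual now give the two probabilities.

For bounded $K$, Lemma \ref{lem:count} provides an $r$ with $\mP^y(T\le r)\ge1/2$ for all $y\in K$. By the Markov property, $\mP^x(\xi_t\in K,\,t<T)\le2\,\mP^x(t<T\le t+r)$. The integral of the right-hand side over $t\ge0$ is at most $2r$. By \eqref{eq:htr}, the expected time spent in $K$ under $\mP^x_\updownarrow$ is thus at most $2r\,(\sup_Kh)/h(x)$.
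\end{proof}

\subsection{Positivity under \texorpdfstring{$(B)$}{(B)}}\label{sec:B}

\begin{proof}[End of the proof of Theorem \ref{thm:harm}]
Assume $(B)$ and let $x<a$. It suffices to show that $\mP^x(\xi_{\tau_1}>b)>0$, which we do by a standard rearrangement. Choose $\eta\in(0,a-x)$ with $\Pi(b-a+2\eta,\infty)>0$, and put $I=(a-2\eta,a-\eta)$. By Lemma \ref{lem:std}(i), $\mP^x(\xi_s\in I)>0$ for some $s$.

Cut the path on $[0,s]$ into $n$ pieces of equal duration. Paths are right-continuous with left limits, so for large $n$ the following event has positive probability: $\xi_s\in I$, and no piece rises more than $\eta$ above the higher of its two endpoints. The pieces, viewed from their starting points, are exchangeable, and the event is invariant under permuting them. It therefore keeps positive probability if we also require their increments to be in non-decreasing order. The endpoints then form a convex sequence, so they are at most $\max(x,\xi_s)<a-\eta$. Hence $\mP^x(s<\tau_1,\ \xi_s\in I)>0$.

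From any point of $I$, there is a positive probability that the process first leaves $I$ by a jump larger than $b-a+2\eta$. Such a jump lands above $b$.
\end{proof}

\section{Extension to deterministic times}

The limit \eqref{eq:det} gives the same process; for random walks, compare \cite{KS,Vys}.

\begin{corollary}
Assume $(A)$. For all $x\notin[a,b]$, $t\ge0$ and $\Lambda\in\cF_t$,
\[
\lim_{s\to\infty}\mP^x(\Lambda\mid t+s<T)=\mP^x_\updownarrow(\Lambda).
\]
\end{corollary}

\begin{proof}
We use the following Tauberian theorem \cite[Section XIII.5, Theorem 4]{Fel}: if $f\ge0$ is monotone and $\int_0^\infty e^{-qs}f(s)\,\dd s\sim c/\sqrt q$ as $q\searrow0$, with $c>0$, then $f(s)\sim c/\sqrt{\pi s}$ as $s\to\infty$. With \eqref{eq:surv} and Lemma \ref{lem:std}(ii), it gives
\[
\mP^y(T>s)\sim h(y)\sqrt{\frac{c_0}{\pi Cs}},\qquad y\notin[a,b].
\]
By the Markov property and Fatou's lemma,
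\[
\liminf_{s\to\infty}\mP^x(\Lambda\mid t+s<T)
=\liminf_{s\to\infty}\mE^x\Big[\1_\Lambda\1_{\{t<T\}}\frac{\mP^{\xi_t}(T>s)}{\mP^x(T>t+s)}\Big]
\ge\mP^x_\updownarrow(\Lambda).
\]
The same bound for the complement of $\Lambda$ finishes the proof.
\end{proof}

\end{document}
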